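\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\V}{\mathcal V}
\begin{document}

\title{Gravitational-wave ringing of soft gamma-ray repeaters: How loud can it be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter we prove an upper limit on the gravitational waves (GWs) that a soft gamma-ray repeater (SGR) emits through its mass quadrupole. We treat linear perturbations of a nonrotating Newtonian barotropic star, driven by a stress of arbitrary geometry and history, inside the star or around it. If the stress has total variation $\V$, the $f$-mode amplitude at distance $D$ is at most $4\kappa G\V/c^4D$ and the radiated energy is at most $5\kappa^2\V^2/W$, where $W$ is the magnitude of the gravitational energy. The constant $\kappa$ is explicit. It equals $1$ for a homogeneous star, where both limits are sharp, and is below $2.2$ for every equation of state with adiabatic index $\Gamma\ge2$. For a $1.4\,M_\odot$ star, a single direct rearrangement of a $10^{49}$ erg internal field radiates at most $3\times10^{46}$ erg, even if it is instantaneous. Detection from 10 kpc with a noise level of $10^{-24}\,{\rm Hz}^{-1/2}$ requires $\V\ge1.5\times10^{48}$ erg.
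\end{abstract}

\maketitle

Gravitational-wave astronomy now observes merging binaries routinely, but it has yet to record the vibration of an isolated neutron star (NS). SGRs are natural targets, because their bursts supply a time and a sky position. Mosquera Cuesta, de Ara\'ujo, Aguiar and Horvath \cite{source} proposed that clumps falling on a NS produce both the $\gamma$ rays and an $f$-mode pulse, and estimated a detectable amplitude, $8.25\times10^{-22}$ at 55 kpc. SGRs are now generally understood as magnetars \cite{TD,mereghetti}. Searches in the third LIGO--Virgo run found no signal and reached $f$-mode energies between $10^{46}$ and $2\times10^{47}$ erg \cite{O3}.

Three kinds of prediction are available for comparison. Ioka \cite{ioka} and Corsi and Owen \cite{CO} computed the energy that a flare can release, up to $10^{49}$ erg, and this serves as the upper limit on GW emission. Levin and van Hoven \cite{LvH}, whose work is the closest to ours, found that a sudden change of the surface stress gives the $f$ mode a much smaller energy, quadratic in the magnetic energy. They also argued that slow internal changes are still less effective. Their formula contains an overlap coefficient and a mode mass, which remain adjustable in later analyses \cite{ball}. Relativistic simulations also find weak emission, but for selected fields stronger than those observed, and with differing extrapolations \cite{zink,ciolfi}. To our knowledge, no limit below the energy budget has been proved for arbitrary fields.

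We derive such a limit here. A stress can be concentrated wherever the star yields most, so we need a \emph{pointwise} bound on the strain of its quadrupolar response. Recent positivity bounds on tides \cite{KR,MS} constrain the induced multipole moments and do not supply one. We obtain it from an integral equation with a positive kernel, and then turn it into limits on the GW spectrum, amplitude and energy.

Our star is static and spherical, with mass $M$, radius $R$, enclosed mass $m(r)$ and gravity $g=Gm/r^2$. The pressure obeys $p'=-\rho g$ and $p(R)=0$. The density $\rho$ is positive, continuous, piecewise smooth and nonincreasing for $r<R$, and it may jump to zero at $R$. The same index $\Gamma=d\ln p/d\ln\rho$ governs the equilibrium and the perturbations, and $\Gamma=\infty$ is allowed. Define
\begin{gather}
\mu(r)=\int_0^r s^2\,dm(s),\qquad I=\mu(R),\nonumber\\
W=\int\frac{Gm\,dm}{r},\qquad \Omega^2=\frac{4W}{5I}.
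\end{gather}
We choose finite constants $0<\Gamma_0\le\Gamma_1$ and $\sigma$ such that, at every radius,
\begin{gather}
\Gamma\ge\Gamma_0,\qquad \frac{7}{r^7}\int_0^r\frac{s^6ds}{\Gamma}\le\frac1{\Gamma_1},\nonumber\\
\frac{2R^2}{r^2}\Big(3-\frac{5\mu}{mr^2}\Big)\le\sigma .\label{const}
\end{gather}
For an angular frequency $\omega$ we put $w=\omega^2R^3/GM$ and
\begin{gather}
Z=7\Gamma_1-6-\sigma-w,\qquad A=\sigma/Z,\nonumber\\
\kappa(\omega)=1+\frac A2+A\Big(1+\frac{49\,\Gamma_1^2}{16\,\Gamma_0^2}\Big)^{1/2}.\label{kappa}
\end{gather}
The frequencies with $Z>0$ form the \emph{band}, on which $\kappa$ is nondecreasing. We call the star \emph{admissible} if $\sigma\le8/3$ and $\Omega$ lies in the band. This is a condition on the equilibrium alone, and we assume it from now on. We show below that it holds whenever $\Gamma\ge2$ throughout the star. It also allows soft outer layers.$^\dagger$

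The displacement $\bm\xi$ obeys
\begin{equation}
\rho(\ddot{\bm\xi}+L\bm\xi)=-\nabla\cdot T+\bm k-\frac{2G}{5c^5}\,\rho\,Q^{(5)}\bm x .\label{eom}
\end{equation}
Here $L\bm\xi=\nabla(\delta p/\rho+\delta\Phi)$ includes self-gravity. The last term is the radiation reaction \cite{MTW}, with $Q^{(5)}$ the fifth time derivative of the trace-free quadrupole moment. The operator $L$ is symmetric in the product $\langle\bm u,\bm\xi\rangle=\int\rho\,\bm u\cdot\bm\xi\,d^3x$, on displacements whose Lagrangian pressure perturbation vanishes at the surface \cite{chandra,LBO}.

The flare is described by a symmetric stress $T$ and a further force density $\bm k$, both arbitrary. For example, $T$ may be the Maxwell stress, while $\bm k$ accounts for field momentum or for impacts. Outside the star $-\nabla\cdot T+\bm k=0$, which is the momentum balance of the surroundings. On the star this expression gives body forces and surface tractions. Let $|T|$ be the largest modulus of an eigenvalue of $T$, and let $\|T\|$ and $\|\bm k\|$ be the integrals of $|T|$ and $|\bm k|$ over the ball $r<\sqrt e\,R$. For a magnetic field, $\|T\|$ is the magnetic energy in that ball. We measure the flare by the energy
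\begin{equation}
\V(\omega)=\omega^{1-j}\int\Big(\|\partial_t^jT\|+\frac R2\|\partial_t^j\bm k\|\Big)dt ,\label{V}
\end{equation}
where any of $j=0,1,2$ may be used. If the source is split into parts, each part may have its own $j$ and the values are added. For $j=1$ and $\bm k=0$, $\V$ is the total variation of the stress.

We first construct the response of the star to a quadrupolar tide. Let $S$ be a real, symmetric, trace-free matrix, with Frobenius norm $|S|_F$ and largest eigenvalue modulus $\lambda$. Put $\psi=\frac12\bm x\cdot S\bm x$ and consider
\begin{equation}
\bm u=\nabla(\chi\psi),\qquad \nabla\cdot\bm u=\Delta\,\psi,\qquad \Delta=\chi''+\frac{6\chi'}{r},
\end{equation}
with $\chi=\chi(r)$ and $\chi(0)=1$. Write the Lagrangian pressure perturbation as $-p\Theta\psi$, so that $\Delta=\Theta/\Gamma$ and
\begin{equation}
\chi'(r)=\frac1{r^6}\int_0^r\frac{s^6\Theta}{\Gamma}\,ds .\label{chi}
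\end{equation}
The potential generated by $\delta\rho=-\nabla\cdot(\rho\bm u)$ is $\delta\Phi=-\phi\psi$, where
\begin{equation}
\phi=\frac{4\pi G}{5}\Big[\frac2{r^5}\int_0^r\rho\,(s^5\chi)'ds-3\int_r^R\rho\chi'ds\Big].
\end{equation}
Indeed, $\phi\propto r^{-5}$ outside the star, and differentiation gives
\begin{equation}
\phi'=4\pi G\rho\chi'+\frac{8\pi G}{r^6}\int_0^r\rho's^5\chi\,ds ,\label{phip}
\end{equation}
which is the first integral of Poisson's equation. Since $\delta p=-p\Theta\psi+\rho gu_r$, we have $(L-\omega^2)\bm u=\nabla(\Lambda\psi)$ with
\begin{equation}
\Lambda=-\frac{p\Theta}{\rho}+g\chi'+\Big(\frac{2g}{r}-\omega^2\Big)\chi-\phi .\label{Lam}
\end{equation}

We want $\Lambda$ to be independent of $r$. Differentiate Eq.~(\ref{Lam}), using Eq.~(\ref{phip}) and the relations
\begin{gather*}
\rho'=-\frac{\rho^2g}{\Gamma p},\qquad g'=4\pi G\rho-\frac{2g}r,\\
\Big(\frac gr\Big)'=\frac{4\pi G}{r^4}\int_0^r\rho's^3ds .
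\end{gather*}
The terms in $g\Delta$ cancel, and so do those in $4\pi G\rho\chi'$. What remains is
\begin{gather}
\Lambda'=-\frac{(p\Theta)'}{\rho}-\Big(\frac{6g}r+\omega^2\Big)\chi'-J,\\
J=-2b'\chi+\frac{8\pi G}{r^6}\int_0^r(-\rho')s^5[\chi(r)-\chi(s)]\,ds .\label{J}
\end{gather}
Here $b=G(m/r^3-\mu/r^5)$, whose derivative satisfies
\begin{equation}
-2b'=\frac{8\pi G}{r^6}\int_0^r(-\rho')s^3(r^2-s^2)\,ds\ge0 .\label{bp}
\end{equation}
Also $b'=G(5\mu/r^6-3m/r^4)$, so the last condition in Eq.~(\ref{const}) says that $-2b'/g\le\sigma/R^2$. Thus $\Lambda$ is constant, and the surface condition holds, if
\begin{equation}
\Theta(r)=\frac1{p(r)}\int_r^R\rho g\Big[\frac Jg+\Big(\frac6s+\frac{\omega^2}g\Big)\chi'\Big]ds .\label{fixed}
\end{equation}

Because $\int_r^R\rho g\,ds=p(r)$, the right side of Eq.~(\ref{fixed}) is an average of the bracket. Together with Eq.~(\ref{chi}), it has the form $\Theta=\Theta_0+K\Theta$. The term $\Theta_0$ is an average of $-2b'/g$ and lies between $0$ and $\sigma/R^2$. The linear operator $K$ preserves positivity.

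To bound $K$, suppose that $|\Theta|\le\theta$. Then
\begin{equation}
|\chi'|\le\frac{r\theta}{7\Gamma_1},\qquad|\chi(r)-\chi(s)|\le\frac{(r^2-s^2)\theta}{14\Gamma_1}.
\end{equation}
By Eq.~(\ref{bp}) and $s\le r$, the integral term in Eq.~(\ref{J}) has modulus at most $-2b'r^2\theta/14\Gamma_1$. The same bound holds for $-2b'(\chi-1)$. Hence $J/g$ contributes at most $\sigma\theta/7\Gamma_1$ to $K\Theta$. The mean density decreases outward, so $g/r\ge GM/R^3$, and the other term contributes at most $(6+w)\theta/7\Gamma_1$. The norm of $K$ on bounded functions is therefore at most $1-Z/7\Gamma_1$.

In the band the series $\Theta=\sum_nK^n\Theta_0$ converges, is analytic in $\omega^2$, and gives $0\le\Theta\le7\Gamma_1A/R^2$. With $y=r\chi'$, we conclude that
\begin{gather}
(L-\omega^2)\bm u=\Lambda(\omega)\,S\bm x,\label{tide}\\
1\le\chi\le1+\frac A2,\quad0\le y\le A,\quad0\le r^2\Delta\le\frac{7A\Gamma_1}{\Gamma_0}.\label{point}
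\end{gather}

We next locate the resonance. Averaging over angles gives $\langle\nabla(\chi_1\psi),\nabla(\chi_2\psi)\rangle=|S|_F^2\,N[\chi_1,\chi_2]$, where
\begin{align}
N[\chi_1,\chi_2]&=\frac{4\pi}{15}\int_0^R\rho\Big[(r^5\chi_1\chi_2)'+\frac{r^6}2\chi_1'\chi_2'\Big]dr\nonumber\\
&=\int\chi_1\chi_2\,d\nu+\frac{2\pi}{15}\int_0^R\rho r^6\chi_1'\chi_2'\,dr .\label{N}
\end{align}
The measure $d\nu=-(4\pi/15)r^5d\rho$ includes any surface jump. It is positive, with total mass $I/3$. For any two of our solutions, Eq.~(\ref{point}) therefore implies
\begin{equation}
N[\chi_1,\chi_2]\ge N[\chi_1,1]\ge I/3 .\label{mono}
\end{equation}
Setting $\chi=1$ and $\Theta=0$ in Eq.~(\ref{Lam}) shows that $L(S\bm x)=\nabla(2b\psi)$. Pairing Eq.~(\ref{tide}) with $S\bm x$ then gives
\begin{equation}
\Lambda I/3=N[\chi,2b]-\omega^2N[\chi,1].\label{pair}
\end{equation}
Since $(r^5b)'=2Gmr$, the first form of Eq.~(\ref{N}) yields
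\begin{equation}
N[\chi,2b]=\frac{4\pi G}{15}\int_0^R\rho\,[4mr\chi+(3\mu-mr^2)\chi']\,dr\ge\frac{4W}{15}.\label{NW}
\end{equation}
We have used $3\mu\ge mr^2$, which follows from $\sigma\le8/3$. In particular $\Lambda(0)>0$.

For $\chi=1$, Eq.~(\ref{NW}) is an equality, so $\int(2b-\Omega^2)d\nu=0$. Our $\chi$ is nondecreasing and $b$ is nonincreasing. Chebyshev's integral inequality and the second form of Eq.~(\ref{N}) give $N[\chi,2b-\Omega^2]\le0$, that is, $\Lambda(\Omega)\le0$. Hence $\Lambda$ has a zero $\omega_f$. Its solution $\chi_f$ has no node in the radial displacement and is the $f$ mode. Equations (\ref{point}), (\ref{pair}) and (\ref{NW}) show that
\begin{equation}
\frac{\Omega^2}{1+A(\Omega)/2}\le\omega_f^2\le\Omega^2,\qquad\omega_f^2N[\chi_f,\chi_f]\ge\frac{4W}{15}.\label{freq}
\end{equation}
The upper bound on $\omega_f$ is the classical variational one \cite{chandra}. Pairing Eq.~(\ref{tide}) with the $f$ mode itself, we find
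\begin{equation}
\Lambda(\omega)=(\omega_f^2-\omega^2)\,\frac{N[\chi_f,\chi]}{N[\chi_f,1]},\label{ratio}
\end{equation}
and the ratio is at least $1$ by Eq.~(\ref{mono}). So $|\Lambda|\ge|\omega_f^2-\omega^2|$, and $\omega_f$ is the only zero in the band.

We now bound the strain of $\bm u$. Let $\|\cdot\|_1$ denote the sum of the moduli of the eigenvalues, so that $\|S\|_1=2\lambda$. Put $\bm n=\bm x/r$ and $P=1-\bm{nn}$. Write $S\bm n=s_0\bm n+\bm a$ with $\bm a\perp\bm n$, so that $s_0^2+|\bm a|^2\le\lambda^2$. Inside the star $\bm u=\chi S\bm x+\frac12ys_0\bm x$, and
\begin{equation}
\nabla\bm u=\chi S+y(\bm{na}+\bm{an})+s_0\Big[\Big(\frac{r^2\Delta}2-y\Big)\bm{nn}+\frac y2P\Big].
\end{equation}
By Eq.~(\ref{point}), $|r^2\Delta/2-y|+y\le7A\Gamma_1/2\Gamma_0$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\|\nabla\bm u\|_1\le2\lambda\chi+2A|\bm a|+\frac{7A\Gamma_1}{2\Gamma_0}|s_0|\le2\lambda\kappa .
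\end{equation}

To include the magnetosphere, continue $\bm u$ outward as
\begin{equation}
\bm u=\zeta\,[\chi(R)S\bm x+\tfrac12y(R)s_0\bm x],\qquad\zeta=1-2\ln\frac rR ,
\end{equation}
up to $r=\sqrt e\,R$, and by zero beyond. The symmetrized gradient of $\zeta S\bm x$ is
\begin{equation*}
\zeta\,(PSP-s_0\bm{nn})-(1-\zeta)(2s_0\bm{nn}+\bm{na}+\bm{an}).
\end{equation*}
Both matrices in parentheses have norm at most $2\lambda$,$^\ddagger$ and so does this convex combination. The symmetrized gradient of $\frac12\zeta s_0\bm x$ is
\begin{equation*}
s_0\Big[\Big(\frac\zeta2-1\Big)\bm{nn}+\frac\zeta2P\Big]+\frac\zeta2(\bm{na}+\bm{an}),
\end{equation*}
with norm at most $\frac32|s_0|+|\bm a|\le2\lambda$. The exterior strain is thus at most $2\lambda(1+3A/2)\le2\lambda\kappa$. Since $r\zeta\le R$, we also have $|\bm u|\le\lambda R(1+A)\le\lambda R\kappa$ everywhere.

The generalized force of the flare follows by integration by parts:
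\begin{gather}
F_S(t)=\int(T:\nabla\bm u+\bm k\cdot\bm u)\,d^3x,\nonumber\\
|F_S|\le2\lambda\kappa\Big(\|T\|+\frac R2\|\bm k\|\Big).\label{F}
\end{gather}
The same inequality holds for time derivatives. For the transform $\hat F_S=\int F_Se^{i\omega t}dt$, with $\bm u$ taken at the same $\omega>0$, it gives $|\hat F_S|\le2\lambda\kappa\V/\omega$. Moreover, $F_S$ is linear in $S$, and $\lambda^2\le\frac23|S|_F^2$. Apply Eq.~(\ref{F}) at each instant to the vector of five forces belonging to an orthonormal basis of matrices $S$. This gives
\begin{equation}
\sum_S|\hat F_S|^2\le\frac{8\kappa^2\V^2}{3\omega^2}.\label{sum}
\end{equation}

We can now determine the GW signal. Put $X_S=\langle S\bm x,\bm\xi\rangle=\frac12S:Q$ and $\epsilon=4G/5c^5$. Pair the transform of Eq.~(\ref{eom}) with $\bm u$, and use Eq.~(\ref{tide}) and the symmetry of $L$. The result involves no truncation in modes:
\begin{equation}
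\hat X_S=\frac{\hat F_S}{\Lambda-i\epsilon\omega^5N[\chi,1]}.\label{X}
\end{equation}
An interferometer records $h=(4G/c^4D)\ddot X_S$, where $S$ is the transverse-traceless part of its response tensor and has $\lambda\le\frac12$. Equations (\ref{mono}), (\ref{ratio}) and (\ref{X}) give our first limit. \emph{For every admissible star, every source, every orientation and every frequency in the band,}
\begin{equation}
|\hat h(\omega)|\le\frac{4G\kappa(\omega)}{c^4D}\,\frac{\omega\,\V(\omega)}{[(\omega_f^2-\omega^2)^2+\beta^2\omega^{10}]^{1/2}},\label{main1}
\end{equation}
\emph{where $\beta=4GI/15c^5$.} From here on $\kappa$ means $\kappa(\Omega)$ and $\V$ means $\V(\omega_f)$. Near resonance, Eq.~(\ref{main1}) bounds the signal by the spectrum of a ringdown with amplitude and damping time
\begin{equation}
h_0=\frac{4G\kappa\V}{c^4D},\qquad\tau=\frac2{\beta\omega_f^4}.\label{h0}
\end{equation}

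The quadrupole formula gives the energy spectrum $dE/d\omega=(\epsilon/\pi)\omega^6\sum_S|\hat X_S|^2$. Insert Eqs.~(\ref{sum}) and (\ref{X}), and integrate up to any fixed frequency of the band above $\omega_f$. The resonance has relative width of order $\beta\omega_f^3$, a few times $10^{-3}$ for a NS. By Eq.~(\ref{ratio}), as this width tends to zero,
\begin{equation*}
\frac{\epsilon\omega^6/\pi}{\Lambda^2+\epsilon^2\omega^{10}N[\chi,1]^2}\to\frac{\delta(\omega-\omega_f)}{2N[\chi_f,\chi_f]} .
\end{equation*}
The bound in Eq.~(\ref{sum}) is smooth across the resonance, whatever the source, so the correction is of first order in the width. Equation (\ref{freq}) then gives our second limit. \emph{The energy radiated at these frequencies obeys}
\begin{equation}
E_{\rm GW}\le\frac{5\kappa^2\V^2}{W}\,[1+O(\beta\omega_f^3)].\label{main2}
\end{equation}
The same integration bounds the resonant part of the matched-filter signal-to-noise ratio, for one detector with one-sided noise spectrum $S_h$:
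\begin{equation}
{\rm SNR}\le h_0\,(\tau/2S_h)^{1/2}.\label{snr}
\end{equation}

It remains to evaluate $\kappa$. Suppose that $\Gamma\ge2$ everywhere, and take $\Gamma_0=\Gamma_1=2$. We compare the star with the polytrope $\Gamma=2$ of the same mass and radius, whose density is proportional to the spherical Bessel function $j_0(z)$, with $z=\pi r/R$. The enthalpy $H=\int_0^pdp/\rho$ obeys $H\le2p/\rho$. Hence $d\ln\rho/d\ln H=H\rho/\Gamma p\le1$, and $\rho/H$ is nondecreasing in $r$. Poisson's equation reads $(rH)''=-4\pi G\rho r$. The Wronskian $Y=(rH)'\sin z-rH(\sin z)'$ therefore satisfies
\begin{equation}
Y'=\Big(\frac{\pi^2}{R^2}-\frac{4\pi G\rho}H\Big)rH\sin z .
\end{equation}
Now $Y$ vanishes at both ends, and $Y'$ can change sign only from positive to negative, so $Y\ge0$. It follows that $H/j_0$, and with it $\rho/j_0$, is nondecreasing.

Within every concentric ball the mass thus lies farther out than in the polytrope. So $\mu/mr^2$ is at least its polytropic value, while $m(r)$ and $W=GM^2/2R+\frac G2\int_0^Rm^2r^{-2}dr$ are at most theirs. For the polytrope,
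\begin{gather}
W=\frac{3GM^2}{4R},\qquad I=\Big(1-\frac6{\pi^2}\Big)MR^2,\nonumber\\
\frac{2R^2}{r^2}\Big(3-\frac{5\mu}{mr^2}\Big)=\frac{4\pi^2j_3(z)}{z^2j_1(z)}.
\end{gather}
The last expression increases on $0<z\le\pi$, because $j_{l+1}/zj_l=2\sum_k(z_{lk}^2-z^2)^{-1}$ and the positive zeros $z_{lk}$ of $j_l$ exceed $\pi$ for $l\ge1$. We may therefore take $\sigma=4(15/\pi^2-1)<2.08$, and we have $w(\Omega)<1.531$. The star is admissible, the band extends beyond $1.96\,\Omega$, and $A(\Omega)<0.474$. Since $W\ge3GM^2/5R$, \emph{every equation of state with $\Gamma\ge2$ has}
\begin{equation}
\kappa<2.2,\qquad E_{\rm GW}\le41\,\frac{\V^2R}{GM^2}\,[1+O(\beta\omega_f^3)].\label{univ}
\end{equation}

The homogeneous incompressible star provides a check and shows that the limits are sharp. It has $\sigma=0$, $\chi=1$ and $\kappa=1$, and our formulas return Kelvin's frequency, $\omega_f^2=4GM/5R^3$. For an interior stress $F_S=S:\int T\,d^3x$, as in the tensor virial theorem. Take a field made of long thin flux loops parallel to the third axis, with energy $U$, and switch it off suddenly. Then $\V=U$, and the jump in $F_S$ tends in modulus to $2U|S_{33}|$ as the loops become thinner. In this limit Eq.~(\ref{main1}) is an equality for a suitably oriented detector, and Eq.~(\ref{main2}) is an equality for the total energy. Neither the factor $4$ nor the factor $5$ can be lowered. As a second check, for the $\Gamma=2$ polytrope Eq.~(\ref{freq}) places $\omega_f(R^3/GM)^{1/2}$ between $1.11$ and $1.24$. The published numerical value is $1.227$ \cite{AP}.

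\begin{table}[t]
\caption{The reference star, a $\Gamma=2$ polytrope. All entries follow from the formulas in the text.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lc}
Parameter & Value\\ \hline
$M$, $R$ & $1.4\,M_\odot$, 12 km\\
$W$ [erg] & $3.2\times10^{53}$\\
$I$ [g\,cm$^2$] & $1.6\times10^{45}$\\
$\omega_f/2\pi$ [kHz] & between $1.83$ and $2.05$\\
Upper edge of the band [kHz] & $4.0$\\
$\tau$ [s] & $\le0.098$\\
$\kappa$ & $<2.2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the star of Table~\ref{t1}, with $\V_{47}=\V/10^{47}$ erg, the limits become
\begin{align}
E_{\rm GW}&\le7.5\times10^{41}\,\V_{47}^2\ {\rm erg},\nonumber\\
h_0&\le2.4\times10^{-24}\,\V_{47}\,(10\,{\rm kpc}/D),\label{num}\\
{\rm SNR}&\le0.53\,\V_{47}\,\frac{10\,{\rm kpc}}D\,\frac{10^{-24}\,{\rm Hz}^{-1/2}}{\sqrt{S_h}}.\nonumber
\end{align}

We now relate $\V$ to the energetics of a magnetic flare. The Maxwell stress $T=(B^2/8\pi)1-\bm{BB}/4\pi$ has $|\partial_tT|=|\bm B||\dot{\bm B}|/4\pi$, and the electric stress is analogous. The field momentum gives $\bm k=-\partial_t(\bm E\times\bm B)/4\pi c$. Let $U$ be the largest field energy held at any time in the part of the ball $r<\sqrt e\,R$ where the field changes. Let
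\begin{equation}
\ell=\int dt\,\Big[\int\frac{\dot{\bm E}^2+\dot{\bm B}^2}{8\pi}\,d^3x\Big]^{1/2}
\end{equation}
be the length of the path followed by the field there. We use $j=1$ for $T$ and $j=0$ for $\bm k$. The Cauchy--Schwarz inequality gives
\begin{equation}
\V\le2\Big(1+\frac{\omega_fR}{2c}\Big)\sqrt U\,\ell .\label{path}
\end{equation}
For an interior field in nonrelativistic magnetohydrodynamics, the electric field and the term in $1/c$ are dropped. If the magnetic field passes directly, along a straight path, from $\bm B_1$ to $\bm B_1+\delta\bm B$, its contribution is $\ell^2=\int\delta B^2d^3x/8\pi$. For relaxation to a potential field with the same normal flux, this is at most the free energy released. For the reference star,
\begin{equation}
\frac{E_{\rm GW}}{\ell^2}\le4.8\times10^{-5}\,\frac U{10^{47}\,{\rm erg}} .
\end{equation}
This limit on the efficiency depends on the stored energy and not on the size of the burst.

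A slow passage is weaker. Let $\bm B=\bm B_1+\eta\,\delta\bm B$ inside the star, with $\eta=\frac12[1-\cos(\pi t/t_A)]$ for $0<t<t_A$. Then $\|\partial_t^2T\|\le2\sqrt U\ell\,|\ddot\eta|+2\ell^2\dot\eta^2$ and $\ell\le2\sqrt U$. The choice $j=2$ gives
\begin{equation}
\V\le2\sqrt U\,\ell\;\frac{\pi+\pi^2/4}{\omega_ft_A},
\end{equation}
which makes the adiabatic suppression argued in Ref.~\cite{LvH} an inequality. Table~\ref{t2} collects four cases. The last two have the $10^{49}$ erg budget of Refs.~\cite{ioka,CO}, and $50$ ms is a typical Alfv\'en crossing time \cite{LvH}.

\begin{table*}[t]
\caption{Upper limits, to two figures, for the reference star at 10 kpc. Energies are in erg. The values of $U$ and $\ell^2$ are assumed. The SNR is for $\sqrt{S_h}=10^{-24}\,{\rm Hz}^{-1/2}$, the order of magnitude planned for third-generation detectors near 2 kHz.}
\label{t2}
\begin{ruledtabular}
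\begin{tabular}{lcccccc}
Event & $U$ & $\ell^2$ & $\V$ & $E_{\rm GW}$ & $h_0$ & SNR\\ \hline
Magnetospheric burst & $10^{48}$ & $10^{40}$ & $2.5\times10^{44}$ & $4.7\times10^{36}$ & $5.9\times10^{-27}$ & $0.0013$\\
Magnetospheric giant flare & $10^{48}$ & $10^{46}$ & $2.5\times10^{47}$ & $4.7\times10^{42}$ & $5.9\times10^{-24}$ & $1.3$\\
Interior change in 50 ms & $10^{49}$ & $10^{49}$ & $1.9\times10^{47}$ & $2.8\times10^{42}$ & $4.6\times10^{-24}$ & $1.0$\\
Interior change, instantaneous & $10^{49}$ & $10^{49}$ & $2.0\times10^{49}$ & $3.0\times10^{46}$ & $4.7\times10^{-22}$ & $1.0\times10^2$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Accretion is covered by the term $\bm k$; mode-by-mode calculations of clump impacts are given in Ref.~\cite{DM}. Impacts of total mass $m_c$, arriving at no more than the free-fall speed, contribute at most $(w/2)^{1/2}GMm_c/R\le0.88\,GMm_c/R$ to $\V$. Ringing at the amplitude proposed in Ref.~\cite{source} would require $\V\ge1.9\times10^{50}$ erg for our star. The clumps assumed there carry such an energy, but it is more than $10^5$ times the $\gamma$-ray output of the 1979 flare that they were meant to explain \cite{mereghetti}. This comparison is only indicative, since the star in that model rotates rapidly.

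The scope of the limits should be kept in mind. They are derived in linear Newtonian theory with quadrupole radiation reaction, and we have not bounded the relativistic corrections ($GM/Rc^2\simeq0.17$). Elasticity and buoyancy enter only if their stresses are counted in $T$. Other multipoles are separate signals, as is the direct emission of escaping radiation and ejecta \cite{beniamini}. Finally, $\V$ depends on the history of the flare, and this cannot be avoided. If the field in our homogeneous example is switched $n$ times at intervals $\pi/\omega_f$, with $n\ll\omega_f\tau$, then $\V=nU$ and the energy does grow as $n^2$. A source that oscillates in step with the $f$ mode obeys our inequalities, but it can exceed the entries of Table~\ref{t2}.

Our main result is the pair of inequalities (\ref{main1}) and (\ref{main2}), with the constant (\ref{kappa}). They replace the adjustable overlap and mode mass of earlier estimates by a number that is valid for every field geometry. For a direct rearrangement of a $10^{49}$ erg field, they lower the ceiling set by the energy budget by a factor above $300$ if the change is instantaneous, and above $10^6$ if it takes an Alfv\'en time. At 10 kpc, an SNR of $8$ requires $\V\ge1.5\times10^{48}$ erg for the noise level of Table~\ref{t2}. For the Advanced LIGO design noise quoted in Ref.~\cite{LvH}, $S_h=8.4\times10^{-47}(f/2\,{\rm kHz})^2\,{\rm Hz}^{-1}$, it requires $\V\ge1.2\times10^{49}$ erg. Within this model, a detected $f$ mode would therefore imply either a nearly instantaneous change of stress far larger than the observed flare energies, or sustained driving at the mode frequency.

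\bigskip
{\small
$^\dagger$ For example, $\Gamma\ge5/2$ for $r<0.92R$ and $\Gamma\ge4/3$ outside allow $\Gamma_0=4/3$ and $\Gamma_1=1.8$. If such a star has $\sigma\le2.08$ and $w(\Omega)\le1.531$, Eq.~(\ref{kappa}) gives $\kappa<3.2$.

$^\ddagger$ The first is block diagonal, with norm $\|PSP\|_1+|s_0|$. This is at most $\|S\|_1$, because deleting off-diagonal blocks cannot increase the trace norm \cite{bhatia}. The second has nonzero eigenvalues $s_0\pm|S\bm n|$, and hence norm $2|S\bm n|$. Equation (\ref{F}) uses the duality $|T:C|\le|T|\,\|C\|_1$ for symmetric $C$.}

\end{document}
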